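# The convergence Khintchine–Groshev theorem on manifolds: a proof without skew-gradients

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper gives a short proof of the theorem of Bernik, Kleinbock and Margulis [BKM] on the convergence case of the Khintchine–Groshev theorem for nondegenerate manifolds. The theorem is obtained in full, including its multiplicative version and with the original smoothness assumptions. The main idea is to freeze the gradient on small cubes, which turns the difficult small-gradient condition into a fixed linear constraint. The proof is self-contained: even the required nondivergence estimate for lattices is proved below.

### Notation

We regard $\mathbf f=(f_1,\dots,f_n)$ and $\mathbf y\in\mathbb R^n$ as rows and $\mathbf q\in\mathbb Z^n$ as a column. Thus $\mathbf f\mathbf q=\sum q_if_i$, and $\nabla\mathbf f(x)\mathbf q$ is the gradient of this function at $x$. The supremum and Euclidean norms are $\|\cdot\|$ and $\|\cdot\|_e$. We write $\langle t\rangle$ for the distance from $t$ to $\mathbb Z$, $|A|$ for the Lebesgue measure of a set $A$, and $\|F\|_A$ for $\sup_A|F|$.

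Cubes are closed and have edges parallel to the axes. Halving the edges of a cube $Q\subset\mathbb R^d$ produces its $2^d$ *children*. The *dyadic subcubes* of $Q$ are $Q$ itself, its children, their children, and so on.

### Basics on Diophantine approximation

For $\Psi:\mathbb Z^n\smallsetminus\{0\}\to(0,\infty)$, let $\mathcal W(\Psi)$ be the set of $\mathbf y\in\mathbb R^n$ such that $\langle\mathbf y\mathbf q\rangle\le\Psi(\mathbf q)$ for infinitely many $\mathbf q$. A single $\mathbf q$ accounts for measure at most $2\Psi(\mathbf q)$ in the unit cube. By the Borel–Cantelli lemma, $\mathcal W(\Psi)$ is therefore null when

$$\sum_{\mathbf q\ne0}\Psi(\mathbf q)<\infty. \tag{1.1}$$

The *standard* and *multiplicative* problems correspond to

$$\Psi_{\rm s}(\mathbf q)=\psi(\|\mathbf q\|^n)\qquad\text{and}\qquad\Psi_{\rm m}(\mathbf q)=\psi\Big(\prod_i\max(1,|q_i|)\Big),$$

where $\psi$ is positive and non-increasing. For these, (1.1) amounts to the convergence of $\sum\psi(k)$ and of $\sum(\log k)^{n-1}\psi(k)$ respectively.

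### Diophantine approximation on manifolds

Let $U\subset\mathbb R^d$ be open, let $\mathbf f:U\to\mathbb R^n$ be of class $C^m$, and let $l\le m$. One calls $\mathbf f$ *$l$-nondegenerate at $x$* if the vectors $\partial_\beta\mathbf f(x)$ with $1\le|\beta|\le l$ span $\mathbb R^n$. It is *nondegenerate* if at almost every $x$ this holds for some $l$.

For the curve $(x,\dots,x^n)$, Sprindžuk [Sp] settled the standard problem with $\psi(k)=k^{-1-\varepsilon}$, and Bernik [Bern] did so for all summable $\psi$. Kleinbock and Margulis [KM] treated all nondegenerate maps, in both problems, for $\psi(k)=k^{-1-\varepsilon}$. Their tool was a quantitative nondivergence estimate for lattices. The general convergence theorem was then proved in [BKM].

Beresnevich [Be] proved the standard case by a different method which, according to the survey [BK], does not seem to extend to the multiplicative case without new ideas. For the full theorem, that survey presents the argument of [BKM].

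### Main results and the structure of the paper

We give a new proof of the following result.

**Theorem 1.1** ([BKM, Theorem 1.1]). *Let $U\subset\mathbb R^d$ be open and let $\mathbf f:U\to\mathbb R^n$ be a nondegenerate $C^m$ map. Suppose that $\Psi$ satisfies (1.1) and that, for each $i$,*

$$\Psi(q_1,\dots,q_i,\dots,q_n)\ge\Psi(q_1,\dots,q_i',\dots,q_n)\quad\text{if }|q_i|\le|q_i'|\text{ and }q_iq_i'>0. \tag{1.2}$$

*Then $\mathbf f(x)\notin\mathcal W(\Psi)$ for almost every $x\in U$.*

**Corollary 1.2.** *For such $\mathbf f$ and almost every $x\in U$:*

(S) *$\mathbf f(x)\notin\mathcal W(\Psi_{\rm s})$, provided that $\sum\psi(k)<\infty$;*

(M) *$\mathbf f(x)\notin\mathcal W(\Psi_{\rm m})$, provided that $\sum(\log k)^{n-1}\psi(k)<\infty$.*

Following [Bern] and [BKM], we distinguish large and small gradients of $\mathbf f\mathbf q$. However, we cut the domain into small cubes and test the gradient only at the centre of each. The large-gradient estimate is an easy variant of [BKM, Theorem 1.3].

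**Theorem 1.3.** *Let $Q$ be a cube with centre $z$ and side $r$. Let $F\in C^1(Q)$ and $K>0$ satisfy*

$$\|\nabla F(z)\|>K,\qquad \|\nabla F(x)-\nabla F(z)\|\le K/2\quad\text{for all }x\in Q.$$

*Then, for $0<\delta\le1$,*

$$|\{x\in Q:\langle F(x)\rangle\le\delta\}|\le\Big(6+\frac{12}{Kr}\Big)\delta|Q|.$$

The small-gradient estimate is as follows.

**Theorem 1.4.** *Suppose that $\mathbf f$ is $l$-nondegenerate at $x_0$ and that $\nabla f_i(x_0)\ne0$ for all $i$. Then there are a cube $B\subset U$ centred at $x_0$ and $\eta>0$ for which the following holds. Given $T_1,\dots,T_n\ge1$, put*

$$T=\max_iT_i,\qquad\delta=(T_1\cdots T_n)^{-1}. \tag{1.3a}$$

*There is a positive integer $R\le\sqrt T$ such that, if $B$ is cut into $R^d$ equal cubes and $Q$ is one of them, with centre $z$, then for every $L\ge1$ the set*

$$\left\{x\in Q\ \middle|\ \exists\,\mathbf q\in\mathbb Z^n\smallsetminus\{0\}:\ \begin{array}{l}\langle\mathbf f(x)\mathbf q\rangle\le\delta,\\ \|\nabla\mathbf f(z)\mathbf q\|\le LT/R,\\ |q_i|\le T_i\ \ (1\le i\le n)\end{array}\right\} \tag{1.3b}$$

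*has measure at most $ET^{-\eta}|Q|$, where $E$ depends only on $\mathbf f$, $B$ and $L$.*

In the corresponding system of [BKM] the gradient is evaluated at the variable point $x$. Covolumes of sublattices then involve the skew-gradients $F\nabla G-G\nabla F$. Their sublevel estimates and lower bounds, together with a modified norm on the exterior algebra and a nondivergence theorem adapted to it, occupy §§4, 6 and 7 of that paper.

In (1.3b) only the first inequality involves $x$. Consequently all the minors that arise are linear combinations of $1,f_1,\dots,f_n$, and that machinery is not needed. The price is that we work on a shrinking cube. This is harmless when every $T_i$ is at least a fixed power of $T$, and a subtraction argument removes the coordinates with smaller $T_i$.

Theorem 1.3 is proved in §2. Sections 3 and 4 give short proofs of the two facts from [KM] that we use. The new argument, the proof of Theorem 1.4, is in §5. In §6 we deduce Theorem 1.1 and comment on the method.

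## 2. Proof of Theorem 1.3

Choose $j$ with $|\partial_jF(z)|=\|\nabla F(z)\|$, and call this number $g$. Then $g/2\le|\partial_jF|\le3g/2$ on $Q$. On each segment of length $r$ in $Q$ parallel to the $j$-th axis, $F$ is monotone and its range has length at most $3gr/2$. So at most $3gr/2+3$ integers lie within $\delta$ of that range. Each of them contributes an interval of length at most $4\delta/g$ to the set $\{\langle F\rangle\le\delta\}$. The total length is at most $6\delta r+12\delta/K$, and Fubini's theorem finishes the proof. ∎

## 3. Good functions

Let $\mathbf f$ be $l$-nondegenerate at $x_0$, and let $\mathcal V$ be the real span of $1,f_1,\dots,f_n$. By nondegeneracy, the coefficients of

$$F=q_0(F)+q_1(F)f_1+\dots+q_n(F)f_n\in\mathcal V$$

are determined by the numbers $\partial_\beta F(x_0)$, $0\le|\beta|\le l$. Put $H(F)=\max_i|q_i(F)|$. Let $\mathcal N$ be the class of nonzero functions of the form $\varphi=\|(F_1,\dots,F_M)\|_e$, where $M\ge1$ and $F_1,\dots,F_M\in\mathcal V$.

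Part (c) of the next lemma is the $(C,\alpha)$-good property of [KM, Proposition 3.4]. Since any positive exponent will do for us, it suffices to compare with Taylor polynomials and iterate over scales. Both devices also appear in [BKM, §§3–4].

**Lemma 3.1.** *There are $c>0$, $\sigma,\alpha\in(0,1)$ and a cube $B\subset U$ centred at $x_0$ such that, for every cube $Q\subset B$, of side $r$ say:*

(a) *$\|F\|_Q\ge cr^lH(F)$ for all $F\in\mathcal V$;*

(b) *$\|\varphi\|_{Q'}\ge\sigma\|\varphi\|_Q$ for all $\varphi\in\mathcal N$ and all children $Q'$ of $Q$;*

(c) *$|\{x\in Q:\varphi(x)\le\varepsilon\|\varphi\|_Q\}|\le2\varepsilon^\alpha|Q|$ for all $\varphi\in\mathcal N$ and $\varepsilon>0$.*

*Proof.* All norms on the space of polynomials $P$ of degree at most $l$ are equivalent. By rescaling, there is $A=A(d,l)$ with

$$r^{|\beta|}\|\partial_\beta P\|_Q\le A\|P\|_Q\quad\text{for all }\beta. \tag{3.1}$$

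Fix an even integer $N\ge2dA$ and cut $Q$ into $N^d$ equal *cells*. By (3.1), $|P|\ge\frac12\|P\|_Q$ throughout a cell containing a maximum point of $|P|$. By equivalence of norms again, there is $\sigma=\sigma(d,l)\in(0,1/6]$ such that $\|P\|_{Q'}\ge3\sigma\|P\|_Q$ for every cell $Q'$.

Now take $F\in\mathcal V$, and let $P$ be its Taylor polynomial of degree $l$ at the centre $z$ of $Q$. Nondegeneracy and continuity give $c_0>0$ such that $\max_{|\beta|\le l}|\partial_\beta F(z)|\ge c_0H(F)$ for all $F$ and all $z$ near $x_0$. Hence, if $B$ is small, (3.1) and Taylor's formula give

$$\|P\|_Q\ge A^{-1}c_0r^lH(F),\qquad\|F-P\|_Q\le\omega r^lH(F).$$

Here $\omega$ is independent of $F$ and $Q$, and tends to $0$ as $B$ shrinks, because the $l$-th derivatives of $\mathbf f$ are continuous. Choose $B$ with $\omega\le\sigma c_0/A$, so that $\|F-P\|_Q\le\sigma\|P\|_Q$. Then (a) follows. Moreover $\|F\|_Q\le2\|P\|_Q$, and so

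$$\|F\|_{Q'}\ge\sigma\|F\|_Q\ \text{ for every cell }Q',\qquad \min_{Q'}|F|\ge\sigma\|F\|_Q\ \text{ for some cell }Q'. \tag{3.2}$$

Every child contains a cell, which gives (b) for $\varphi=|F|$.

For (c), discard one cell with the second property in (3.2), and repeat the operation inside each remaining cell. After $k$ rounds the remaining cells have total measure $(1-N^{-d})^k|Q|$, and $|F|\ge\sigma^k\|F\|_Q$ on everything discarded. Define $\alpha$ by $\sigma^\alpha=1-N^{-d}$; this number is at least $1/2$. If $\sigma^{k+1}\le\varepsilon<\sigma^k$, the set in (c) for $\varphi=|F|$ has measure at most $\sigma^{k\alpha}|Q|\le2\varepsilon^\alpha|Q|$. The case $\varepsilon\ge1$ is trivial.

Finally, let $\varphi=\|\Phi\|_e$, where the components of $\Phi$ lie in $\mathcal V$. Take $y\in Q$ with $\varphi(y)=\|\varphi\|_Q$, and put $F=\Phi\cdot\Phi(y)/\varphi(y)\in\mathcal V$. Then $|F|\le\varphi$ and $\|F\|_Q=\|\varphi\|_Q$, so (b) and (c) pass from $|F|$ to $\varphi$. ∎

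The lemma remains true if $B$ is made smaller. Put $C=2\sigma^{-\alpha}$. The following stopping-time argument will be used twice.

**Lemma 3.2.** *Let $Q\subset B$ be a cube, and let $\mathcal S\subset\mathcal N$ satisfy $\|\varphi\|_Q\ge\sigma$ for all $\varphi\in\mathcal S$. Then there are at most countably many cubes $Q_j\subset Q$ with disjoint interiors, and functions $\varphi_j\in\mathcal S$, such that:*

(i) *the $Q_j$ cover $\{x\in Q:\varphi(x)<1\text{ for some }\varphi\in\mathcal S\}$;*

(ii) *$\|\varphi_j\|_{Q_j}\le1$, and $\|\varphi\|_{Q_j}\ge\sigma$ for all $\varphi\in\mathcal S$;*

(iii) *$|\{x\in Q_j:\varphi_j(x)\le\varepsilon\}|\le C\varepsilon^\alpha|Q_j|$ for all $\varepsilon>0$.*

*Proof.* Consider the dyadic subcubes of $Q$ on which some member of $\mathcal S$ is bounded by $1$. Let the $Q_j$ be the maximal ones, and let $\varphi_j$ be such a member for $Q_j$. Continuity gives (i). If $Q_j=Q$, the lower bound in (ii) is our hypothesis. Otherwise every $\varphi\in\mathcal S$ exceeds $1$ somewhere on the parent of $Q_j$, and Lemma 3.1(b) applies. Part (iii) follows from (ii) and Lemma 3.1(c). ∎

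## 4. Lattices and cubes

Let $Q\subset B$ be a cube and $\Lambda$ a free abelian group of finite rank. For each $x\in Q$ let $h_x:\Lambda\to\mathbb R^M$ be a homomorphism. For a subgroup $\Gamma$ with basis $v_1,\dots,v_k$ put

$$\varphi_\Gamma(x)=\|h_xv_1\wedge\dots\wedge h_xv_k\|_e,\qquad\varphi_{\{0\}}=1.$$

This is the Euclidean norm of the list of $k\times k$ minors of the matrix with rows $h_xv_1,\dots,h_xv_k$, and it does not depend on the basis. A subgroup $\Gamma$ is *primitive* if $\Lambda/\Gamma$ is torsion-free.

The next statement is a version of [KM, Theorem 5.2]. Its proof is the Kleinbock–Margulis argument, which goes back to Margulis and Dani, rearranged as an induction on pairs of subgroups. See [Sa] for a different approach.

**Theorem 4.1.** *Suppose that $\varphi_\Gamma\in\mathcal N$ and $\|\varphi_\Gamma\|_Q\ge\sigma$ for every nonzero primitive $\Gamma\subset\Lambda$. Then, for $0<\varepsilon<1$,*

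$$|\{x\in Q:\|h_xv\|_e\le\varepsilon\text{ for some }v\in\Lambda\smallsetminus\{0\}\}|\le(\operatorname{rk}\Lambda)\,C\varepsilon^\alpha|Q|.$$

*Proof.* For primitive subgroups $\Gamma\subsetneq\Gamma'$ put

$$X(\Gamma,\Gamma')=\{x\in Q:\varphi_{\Gamma'}(x)>\varepsilon,\text{ and }\|h_xv\|_e\le\varepsilon\text{ for some }v\in\Gamma'\smallsetminus\Gamma\}.$$

Call a primitive subgroup $\Delta$ *intermediate* if $\Gamma\subsetneq\Delta\subsetneq\Gamma'$. We prove the following by induction on $k=\operatorname{rk}\Gamma'-\operatorname{rk}\Gamma$.

*Claim. Let $Q'\subset Q$ be a cube such that $\|\varphi_\Gamma\|_{Q'}\le1$, and $\|\varphi_\Delta\|_{Q'}\ge\sigma$ for all intermediate $\Delta$. Then*

$$|X(\Gamma,\Gamma')\cap Q'|\le(k-1)C\varepsilon^\alpha|Q'|.$$

Take $x\in X(\Gamma,\Gamma')\cap Q'$ and a corresponding $v$. Let $\Delta\subset\Gamma'$ be the smallest primitive subgroup containing $\Gamma$ and $v$. It contains $\Gamma\oplus\mathbb Zv$ with finite index, so

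$$\varphi_\Delta(x)\le\varphi_\Gamma(x)\|h_xv\|_e\le\varepsilon.$$

Hence $\Delta\ne\Gamma'$, and $\Delta$ is intermediate. For $k=1$ this is impossible, so the set is empty.

For $k>1$, apply Lemma 3.2 on $Q'$ to the functions $\varphi_\Delta$ with $\Delta$ intermediate. This gives cubes $Q_j$ and subgroups $\Delta_j$. By the previous paragraph, the $Q_j$ cover $X(\Gamma,\Gamma')\cap Q'$. For each $j$,

$$X(\Gamma,\Gamma')\subset\{\varphi_{\Delta_j}\le\varepsilon\}\cup X(\Gamma,\Delta_j)\cup X(\Delta_j,\Gamma').$$

By Lemma 3.2(ii), both pairs on the right satisfy the hypotheses of the claim on $Q_j$. Their rank differences are positive and add up to $k$. By induction and Lemma 3.2(iii), the right-hand side meets $Q_j$ in measure at most $(1+(k-2))C\varepsilon^\alpha|Q_j|$. Summing over $j$ proves the claim.

The set in the theorem lies in $X(\{0\},\Lambda)\cup\{\varphi_\Lambda\le\varepsilon\}$. Apply the claim to the first part and Lemma 3.1(c) to the second. ∎

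## 5. Proof of Theorem 1.4

Take $B$ as in Lemma 3.1, so small that every $\|\nabla f_i\|$ is bounded away from zero on $B$. Constants implied by $\ll$ and $\gg$ may depend on $\mathbf f$, $B$ and $L$. After renumbering, $T=T_1\ge\dots\ge T_n$.

**Step 1. Choice of the scale.** Put $T_{n+1}=1$ and $\gamma=\alpha/(4n(l+1))$. Let $s\in\{1,\dots,n\}$ be the least index with $T_{s+1}\le T_s^\gamma$. By minimality, $T_s\ge T^{\gamma^{n-1}}$. Define

$$R=\lfloor T_s^{1/(l+1)}\rfloor,\qquad\lambda=\sqrt R.$$

Then $1\le R\le\sqrt T$ and

$$T_s\ge R^{l+1},\qquad T_{s+1}^n\ll R^{\alpha/4},\qquad R\gg T^{\gamma^{n-1}/(l+1)}. \tag{5.1}$$

We may assume that $T$, and hence $R$, is large, since bounded $T$ can be absorbed in the constant $E$. By Lemma 3.1(a) and (5.1),

$$\frac{T_s}{\lambda}\|F\|_Q\gg\frac{T_s}{\lambda R^l}\ge\lambda\qquad\text{for all }F\in\mathcal V\text{ with }H(F)\ge1. \tag{5.2}$$

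**Step 2. Removing the last $n-s$ coordinates.** Here we use Sprindžuk's idea of essential and inessential domains [Sp], in the form it takes in the transference principle of Beresnevich and Velani [BV].

Consider the functions $F=p+\mathbf f\mathbf q$, where $p\in\mathbb Z$ and $\mathbf q\in\mathbb Z^n\smallsetminus\{0\}$ satisfies the last two conditions of (1.3b). Sort them into classes according to $(q_{s+1},\dots,q_n)$. There are at most $(3T_{s+1})^n\ll R^{\alpha/4}$ classes.

For each class, apply Lemma 3.2 to the functions $|F|/(\lambda\delta)$. Its hypothesis holds for large $R$ by (5.2), because $1/\delta\ge T_s$. We obtain cubes $Q_j$ and members $F_j$ of the class with $|F_j|\le\lambda\delta$ on $Q_j$. Discard the sets $\{x\in Q_j:|F_j(x)|\le\delta\}$. By Lemma 3.2(iii) with $\varepsilon=1/\lambda$, the measure discarded over all classes is

$$\ll R^{\alpha/4}\lambda^{-\alpha}|Q|=R^{-\alpha/4}|Q|. \tag{5.3}$$

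Let $x$ be a remaining point of (1.3b), and choose $F$ as above with $|F(x)|\le\delta$. By Lemma 3.2(i), $x$ lies in a cube $Q_j$ belonging to the class of $F$. Since $x$ was not discarded, $F\ne F_j$. Therefore $G=F-F_j$ is a nonzero element of

$$\Lambda=\mathbb Z+\mathbb Zf_1+\dots+\mathbb Zf_s,$$

and it satisfies

$$|G(x)|\le2\lambda\delta,\qquad|q_i(G)|\le2T_i\ \ (1\le i\le s),\qquad\|\nabla G(z)\|\le2LT/R. \tag{5.4}$$

**Step 3. Covolumes.** Define $h_x:\Lambda\to\mathbb R^{1+s+d}$ by

$$h_xG=\Big(\frac{G(x)}{\lambda\delta},\ \frac{q_1(G)}{T_1},\dots,\frac{q_s(G)}{T_s},\ \frac RT\nabla G(z)\Big).$$

Then (5.4) gives $\|h_xG\|_e\ll1$.

Let $\Gamma\subset\Lambda$ be a nonzero primitive subgroup with basis $G_1,\dots,G_k$. In the matrix with rows $h_xG_1,\dots,h_xG_k$, only the first column depends on $x$, so all minors belong to $\mathcal V$. We show that

$$\|\varphi_\Gamma\|_Q\gg\lambda, \tag{5.5}$$

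and in particular that $\varphi_\Gamma\in\mathcal N$. It is enough to find one large minor.

*Case 1: $k\le s$.* The integer matrix with rows $(q_0(G_j),\dots,q_s(G_j))$ has a nonzero $k\times k$ minor, say in columns $i_0<i_1<\dots<i_{k-1}$. Put

$$D(x)=\det\big(G_j(x),\,q_{i_1}(G_j),\dots,q_{i_{k-1}}(G_j)\big)_{1\le j\le k}.$$

Expansion along the first column shows that $D\in\Lambda$ and that $q_{i_0}(D)$ is the chosen minor. Hence $H(D)\ge1$. The indices $i_1,\dots,i_{k-1}$ lie in $\{1,\dots,s\}$ and omit at least one element of that set, so $\delta T_{i_1}\cdots T_{i_{k-1}}\le1/T_s$. Consequently

$$\varphi_\Gamma\ge\frac{|D|}{\lambda\delta T_{i_1}\cdots T_{i_{k-1}}}\ge\frac{T_s}{\lambda}|D|,$$

and (5.5) follows from (5.2).

*Case 2: $k=s+1$.* Now $\Gamma=\Lambda$, and we use the basis $1,f_1,\dots,f_s$. Choose $j$ with $|\partial_jf_1(z)|\gg1$. Take the columns

$$\frac{G(x)}{\lambda\delta},\quad\frac RT\partial_jG(z),\quad\frac{q_2(G)}{T_2},\ \dots,\ \frac{q_s(G)}{T_s},$$

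in this order. They form a triangular matrix. Since $T=T_1$ and $\delta T_1\cdots T_s\le1$,

$$\varphi_\Lambda\ge\frac{R\,|\partial_jf_1(z)|}{\lambda\delta T_1\cdots T_s}\gg\frac R\lambda=\lambda.$$

This proves (5.5).

**Step 4. Conclusion.** Put $\rho=\lambda^{1/(n+2)}$ and replace $h_x$ by $\rho^{-1}h_x$. Each $\varphi_\Gamma$ is divided by at most $\rho^{n+1}$. By (5.5), its supremum on $Q$ is then $\gg\rho$, hence at least $\sigma$ for large $R$. So Theorem 4.1 applies.

At each point of (1.3b) not discarded in Step 2 there is a nonzero $G\in\Lambda$ with $\|\rho^{-1}h_xG\|_e\ll\rho^{-1}$. These points therefore have measure

$$\ll\rho^{-\alpha}|Q|=R^{-\alpha/(2n+4)}|Q|.$$

Adding (5.3) and using the last bound in (5.1), we obtain the theorem with

$$\eta=\frac{\alpha\gamma^{n-1}}{(2n+4)(l+1)}.\qquad∎$$

## 6. Completion of the proof and concluding remarks

### 6.1

*Proof of Theorem 1.1.* If $m=1$, then $\mathbf f$ is a submersion near almost every point, so the preimage of the null set $\mathcal W(\Psi)$ is null. Assume now that $m\ge2$.

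Almost every point satisfies the hypotheses of Theorem 1.4. Indeed, suppose that $\mathbf f$ is nondegenerate at $x$ but $\nabla f_i(x)=0$. The least positive order $k$ of a nonvanishing derivative of $f_i$ at $x$ satisfies $2\le k\le m$. Hence $x\in\{g=0,\ \nabla g\ne0\}$ for some $g=\partial_\beta f_i$ with $|\beta|=k-1$. There are at most countably many such sets, and each is a $C^1$ hypersurface, hence null.

Thus countably many cubes $B$ from Theorem 1.4 cover almost all of $U$, and it suffices to treat one of them. Let $b$ be its side. Since $\mathbf f\in C^2$, there is $L\ge1$ such that

$$\|\nabla\mathbf f(x)\mathbf q-\nabla\mathbf f(z)\mathbf q\|\le\frac L{2b}\|x-z\|\,\|\mathbf q\|\qquad(x,z\in B). \tag{6.1}$$

For a nonzero $\mathbf t\in\mathbb Z_{\ge0}^n$, put $T_i=2^{t_i}$ and define $T$ and $\delta$ by (1.3a). Let $Z_{\mathbf t}$ consist of the integer vectors $\mathbf q$ with $T_i/2\le|q_i|<T_i$ when $t_i\ge1$, and $q_i=0$ when $t_i=0$. These finite sets partition $\mathbb Z^n\smallsetminus\{0\}$.

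Given $\mathbf q\in Z_{\mathbf t}$, there are at least $4^{-n}T_1\cdots T_n$ integer vectors $\mathbf q'$ with each $q_i'$ between $q_i/2$ and $q_i$ inclusive. All of them satisfy $\|\mathbf q'\|\ge T/4$ and, by (1.2), $\Psi(\mathbf q')\ge\Psi(\mathbf q)$. The tails of the series (1.1) tend to zero, so for all but finitely many $\mathbf t$ we have

$$\Psi(\mathbf q)\le4^n\delta\sum_{\|\mathbf q'\|\ge T/4}\Psi(\mathbf q')\le\delta\qquad(\mathbf q\in Z_{\mathbf t}). \tag{6.2}$$

Fix such a $\mathbf t$ and take $R$ from Theorem 1.4. Let $Q$ be one of the $R^d$ cubes, with centre $z$ and side $r=b/R$. Put $K=LT/R$, and note that $Kr\ge b$ because $R^2\le T$. For $\mathbf q\in Z_{\mathbf t}$ consider the set

$$\{x\in Q:\langle\mathbf f(x)\mathbf q\rangle\le\Psi(\mathbf q)\}.$$

If $\|\nabla\mathbf f(z)\mathbf q\|>K$, this set has measure $\ll\Psi(\mathbf q)|Q|$, by (6.1) and Theorem 1.3. For all other $\mathbf q\in Z_{\mathbf t}$ it lies in the single set (1.3b), by (6.2). Summing over the cubes $Q$ gives

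$$\big|\{x\in B:\langle\mathbf f(x)\mathbf q\rangle\le\Psi(\mathbf q)\text{ for some }\mathbf q\in Z_{\mathbf t}\}\big|\ll\sum_{\mathbf q\in Z_{\mathbf t}}\Psi(\mathbf q)+2^{-\eta\|\mathbf t\|}.$$

The right-hand side is summable over $\mathbf t$, and the Borel–Cantelli lemma completes the proof. ∎

### 6.2

Several earlier arguments are related to §5. On an affine subspace the gradient is constant to begin with; see Ghosh [G] for the convergence theorem on hyperplanes. Beresnevich and Yang [BY] linearize a manifold on small balls in order to count rational points, but bound their exceptional set by the estimate of [BKM]. Badziahin, Beresnevich and Velani [BBV] use transference to derive an inhomogeneous theorem from that same estimate.

What appears to be new here is the use of a frozen gradient, at a scale determined by a gap among the $T_i$, to dispense with that estimate altogether. No reduction to curves is involved. The fibering theorem of [Z], for example, would require $\max(n,l+1)$ derivatives.

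### 6.3

Theorem 1.4 above is tailored to Theorem 1.1. We have not reproved the auxiliary estimate [BKM, Theorem 1.4], which allows a wider range of parameters, has a better exponent, and has other applications.
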